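\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ol}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ave}{ave}
\DeclareMathOperator{\SO}{SO}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[Curves and knots of prescribed torsion]{Sharp $h$-principles for curves and knots\\ of prescribed torsion}
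\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $\C^1$ space curve can be $\C^1$-approximated by curves with any prescribed torsion which twists rapidly enough. For closed $\C^3$ curves and constant torsion we find the exact asymptotics of the least error. We also show that each continuous function on a circle, other than zero, is the torsion of a unit speed knot of any given type.
\end{abstract}

\maketitle

\section{Introduction}

Ghomi and Raffaelli \cite{GR} proved that a $\C^4$ space curve with positive curvature and torsion is a $\C^1$-limit of curves of constant torsion, and deduced that all knot types occur among the latter. Their construction loses a derivative, and the constant has to exceed a threshold which is not estimated. Here we remove the hypotheses on the curve, prescribe the torsion as a function of arclength, compute the threshold, and show that for the existence of knots no threshold is needed.

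Throughout, $\Gamma$ stands for $I\coloneqq[0,L]$ or the circle $\R/L\Z$. A \emph{curve} is a $\C^1$ map $f\colon\Gamma\to\R^3$ with unit speed, and is \emph{closed} if $\Gamma$ is the circle. We write $T\coloneqq f'$ and $|f|_1\coloneqq|f|_0+|T|_0$, where $|\cdot|_0$ is the sup norm. Curvature and torsion are denoted by $\kappa$ and $\tau$, and $\alpha\in\{0,1,\dots,\infty\}$. Call a function $\tau\in\C^0(\Gamma)$ \emph{$(\Theta,\delta)$-twisting} if every interval of length $\delta$ in $\Gamma$ has a subinterval $J$ with $|\int_J\tau|\geq\Theta$. This holds whenever $|\tau|\geq\Theta/\delta$, but it also allows $\tau$ to change sign.

\begin{theorem}\label{thm:main}
Let $f\in\C^1(\Gamma,\R^3)$ be a curve, and $p_i\in\Gamma$ be finitely many points, no two of which bound a straight arc of $f$. Given $\epsilon>0$ and $\Theta>\pi$, there is $\delta\in(0,L)$ such that every $(\Theta,\delta)$-twisting function $\tilde\tau\in\C^\alpha(\Gamma)$ is the torsion of a curve $\tilde f\in\C^{\alpha+3}(\Gamma,\R^3)$ with
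$$
\tilde\kappa>0,\qquad|\tilde f-f|_1\leq\epsilon,\qquad \tilde f(p_i)=f(p_i),\qquad \tilde T(p_i)=T(p_i).
$$
If $\tilde\tau$ is analytic, so is $\tilde f$. If $f$ varies in a compact $\C^1$-continuous family of such curves, which carries a continuous unit normal field, then one $\delta$ serves the whole family, and $\tilde f$ varies continuously in $\C^3$.
\end{theorem}

This is a $\C^1$-dense $h$-principle \cite{gromov} with parameters. When $\tilde\tau$ is a large constant it gives \cite[Thm.~1.1]{GR}, now with $\tilde f$ analytic. The conditions on $p_i$ and on the normal field are necessary, because $\tilde f$ has no straight arcs and carries its principal normal. The bound $\Theta>\pi$ is optimal as well (Note \ref{note:pi}).

Next we ask how large a constant torsion has to be. For a closed $\C^3$ curve $f$, let $d(c)$ be the infimum of $|\tilde f-f|_1$ over closed $\C^3$ curves with $\tilde\kappa>0$ and $\tilde\tau=c$. Let $\Omega\coloneqq\int_\Gamma\langle\nu',T\times\nu\rangle$, where $\nu$ is a $\C^1$ unit normal field along $f$. Modulo $2\pi$ this number is independent of $\nu$, and equals $\int_\Gamma\tau$ if $\kappa>0$. Set
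$$
\mu\coloneqq-\min_{x>0}\frac{\sin x}{x}=0.2172\dots
$$

\begin{theorem}\label{thm:rate}
Let $f$ be a closed $\C^3$ curve, and $\Delta(c)\in[0,2\pi)$ be the residue of $\Omega-cL$ modulo $2\pi$. Then, as $c\to\infty$,
$$
d(c)^2=\frac{2}{cL}\,\min\Big\{\Delta(c),\,\frac{2\pi-\Delta(c)}{\mu}\Big\}+o\Big(\frac1c\Big).
$$
\end{theorem}

The minimum above is periodic in $c$, and its largest value is $2\pi/(1+\mu)$. So, to leading order, the threshold depends only on the length of $f$:

\begin{corollary}
For a closed $\C^3$ curve $f$, let $c_0(\epsilon)$ be the least number such that $d(c)\leq\epsilon$ for all $c>c_0(\epsilon)$. Then $c_0(\epsilon)\sim 4\pi/\big((1+\mu)L\epsilon^2\big)$ as $\epsilon\to0$.
\end{corollary}

If only the isotopy class is to be preserved, then the torsion may be chosen at will. The zero function has to be excluded, since it yields planar curves.

\begin{theorem}\label{thm:knot}
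Let $\Gamma$ be the circle, and suppose that $\tau\in\C^\alpha(\Gamma)$ is not identically zero. Then every tame knot type contains a curve $f\in\C^{\alpha+3}(\Gamma,\R^3)$ with $\kappa>0$ and torsion $\tau$. If $\tau$ is analytic, so is $f$.
\end{theorem}

Thus each knot type has an analytic representative of length $1$ and torsion $c$, for every $c\neq0$. For large $|c|$ smooth representatives are provided by \cite{GR}, and particular knots had been found by Calini and Ivey \cite{calini-ivey}. Weiner \cite{weiner} constructed closed curves of length $1$ with arbitrarily small constant torsion. For the corresponding questions on curvature, see Ghomi \cite{ghomi}, Wasem \cite{wasem}, and Ghomi and Raffaelli \cite{GRdef,GRpre}.

While \cite{GR} adds loops to $T$ and then reparametrizes it, we keep the torsion fixed and treat the curvature as a control. In a parallel frame \cite{bishop} a curve is governed by Hasimoto's function $\kappa e^{i\theta}$, where $\theta'=\tau$ \cite{hasimoto}. If $\tau$ twists rapidly, these functions approximate all others in the weak sense, which leads to Theorem \ref{thm:main} (Proposition \ref{prop:dense}). To close the Frenet frame, $\tilde T$ must sweep out a specific area around $T$, as in Fuller's formula \cite{fuller}. Theorem \ref{thm:rate} then comes from a sharp bound for the area swept out by a locally convex arc (Lemma \ref{lem:area}). Theorem \ref{thm:knot} is reduced to a problem for polygons (Proposition \ref{prop:chain}). The use of a topological lemma to meet the closing conditions is taken from \cite{GR}, and producing motion by the area of fast oscillations is a standard device of control theory, e.g., see \cite{liu}.

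\begin{note}
Unlike the $h$-principle for constant curvature in \cite{GRdef}, Theorem \ref{thm:main} cannot be made relative to the ends of a homotopy (Note \ref{note:relative}). We do not classify knots of constant torsion up to isotopy through such knots.
\end{note}

\section{Frames and Angular Velocity}\label{sec:frames}

For $v\in\R^3$ let $[v]$ be the matrix of $w\mapsto v\times w$. Identify $e_1^\perp$ with $\CC$ by $e_3=1$ and $-e_2=i$. Then
$$
e_1\times z=iz,\qquad z\times w=\Im(\ol zw)\,e_1\qquad\text{for }z,w\in\CC.
$$
A \emph{frame} is a continuous map $E\colon I\to\SO(3)$. It is a frame \emph{along} $f$ if $Ee_1=T$, and is \emph{closed} if $E(0)=E(L)$. When $E$ is $\C^1$, its \emph{angular velocity} $\omega$ is defined by $E'=E[\omega]$. We write $\omega=\sigma e_1+\psi$, where $\psi\in\CC$, and call $\sigma$ the \emph{twist}. Frames with zero twist are \emph{parallel}. If $R(\theta)\coloneqq\exp[\theta e_1]$, then $ER(\theta)$ has angular velocity $(\sigma+\theta')e_1+e^{-i\theta}\psi$. In particular, a frame along a closed curve is closed exactly when $\int_I\sigma\equiv\Omega$ modulo $2\pi$.

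\begin{lemma}\label{lem:frenet}
Let $\tau\in\C^\alpha(\Gamma)$, $\theta(t)\coloneqq\int_0^t\tau$, and $\kappa>0$ be analytic and $L$-periodic. If $E$ has angular velocity $\kappa e^{i\theta}$, then any primitive $f$ of $Ee_1$ is a $\C^{\alpha+3}$ curve with curvature $\kappa$ and torsion $\tau$, which is analytic if $\tau$ is. When $\Gamma$ is the circle, $f$ closes up with the same regularity provided that $\int_IEe_1=0$ and $ER(\theta)$ is closed.
\end{lemma}

\begin{proof}
The frame $(T,N,B)\coloneqq ER(\theta)$ has angular velocity $\tau e_1+\kappa e_3$, i.e., it solves the Frenet equations. So it is $\C^{\alpha+1}$, or analytic, and the same holds for $f''=\kappa N$. The last claim follows from uniqueness of solutions.
\end{proof}

To \emph{smooth} a positive measure on $I$ will mean to convolve it, on $\R/L\Z$, with a narrow Poisson kernel. The result is a positive analytic $L$-periodic function with the same mass. We measure weak convergence by $\|g\|\coloneqq\max_{t\in I}|\int_0^tg|$, and use the operator norm for matrices.

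\begin{lemma}\label{lem:compare}
Let $E$, $\tilde E$ have angular velocities $\omega$, $\tilde\omega$, and $E(0)=\tilde E(0)$. Then
$$
|\tilde E-E|_0\leq\int_I|\tilde\omega-\omega|,\qquad\text{and}\qquad
|\tilde E-E|_0\leq\Big(1+\int_I|\omega|+\int_I|\tilde\omega|\Big)\|\tilde\omega-\omega\|.
$$
\end{lemma}

\begin{proof}
Integrate $(\tilde EE^{-1})'=\tilde E[\tilde\omega-\omega]E^{-1}$, first directly and then by parts.
\end{proof}

Fast oscillations will be removed by a change of frame. Let $u\colon I\to\CC$ be $\C^1$, and $\tilde E$ be a parallel frame with angular velocity $v+u'$. Since $(\exp[u])'\exp[-u]=\big[\int_0^1\exp[su]u'\,ds\big]$, the frame $D\coloneqq\tilde E\exp[-u]$ has angular velocity
\begin{equation}\label{eq:gauge}
\begin{aligned}
\omega_D&=\exp[u]\,v+\sum_{k\geq1}\frac{k}{(k+1)!}[u]^ku'\\
&=v+u\times v+\tfrac12\,u\times u'+\tfrac13\,u\times(u\times u')+O\big(|u|^2|v|+|u|^3|u'|\big).
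\end{aligned}
\end{equation}
Here the terms with an odd number of factors $[u]$ are multiples of $e_1$, and the others lie in $\CC$. The next two lemmas turn approximate closing conditions into exact ones. The first is a variant of \cite[Lem.~4.1]{GR}.

\begin{lemma}\label{lem:zero}
Let $\Phi$ be a $\C^1$ map from a neighborhood of $0\in\R^n$ to $\R^n$, with $\Phi(0)=0$ and $\Lambda\coloneqq d\Phi_0$ invertible. If $\eta$ is small, then every continuous map $\tilde\Phi$ with $|\tilde\Phi-\Phi|_0\leq\eta$ has a zero $x$ with $|x|\leq2|\Lambda^{-1}|\eta$.
\end{lemma}

\begin{proof}
The map $x\mapsto x-\Lambda^{-1}\tilde\Phi(x)$ sends the ball of that radius into itself, so Brouwer's theorem applies.
\end{proof}

Let $E$ be a frame along $f$, and $t_0<\dots<t_m$ be points of $I$ such that $T$ is nonconstant on each $I_j\coloneqq[t_{j-1},t_j]$. For frames $\tilde E$ near $E$ set
$$
\Phi(\tilde E)\coloneqq\bigg(\Big(\log\tilde E(t_j)E(t_j)^{-1}\Big)_{j=0}^m,\ \Big(\int_{I_j}(\tilde Ee_1-T)\Big)_{j=1}^m\bigg)\in\R^{6m+3}.
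$$
Fix $\C^\infty$ functions $a_j$, $b_j$ on $I$ such that $a_j(t_k)=\delta_{jk}$, and $b_j$ is positive in the interior of $I_j$ and zero elsewhere. For $x=(y_0,\dots,y_m,z_1,\dots,z_m)\in\R^{6m+3}$ let
\begin{equation}\label{eq:Ex}
E_x\coloneqq\exp\Big[\sum a_jy_j+\sum b_j\,T\times z_j\Big]E.
\end{equation}

\begin{lemma}\label{lem:Ex}
The derivative of $x\mapsto\Phi(E_x)$ at $0$ is invertible.
\end{lemma}

\begin{proof}
The first $m+1$ components of $\Phi(E_x)$ are $y_j$. When these vanish, the linear parts of the others are $\int_{I_j}b_j\big(z_j-\langle z_j,T\rangle T\big)$. This operator on $z_j$ is positive definite, since $T$ is not constant on $I_j$.
\end{proof}

\section{Reduction to Frames}\label{sec:dense}

We derive Theorem \ref{thm:main} from a density result which involves no closing conditions. Let $K$ be a compact space and $U\subset\R^n$ be a closed ball. By a \emph{family} we mean here a function of $(s,x,t)\in K\times U\times I$ which is continuous, together with all its $x$-derivatives.

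\begin{proposition}\label{prop:dense}
Let $E$ be a family of frames, $\Theta>\pi$, and $\eta>0$. There is $\delta\in(0,L)$ with the following property. For any $(\Theta,\delta)$-twisting function $\theta'$ there is a family of frames $\tilde E$ with angular velocity $\kappa e^{i\theta}$ such that
$$
|\tilde E-E|_0+|\partial_x(\tilde E-E)|_0\leq\eta.
$$
Here $\kappa$ is positive, analytic and $L$-periodic in $t$, and $\kappa$, $\kappa'$ are families.
\end{proposition}

Let us see how this gives Theorem \ref{thm:main}. We may assume that at least one point is prescribed, and list the $p_i$ as $t_0<\dots<t_m$. On the circle we shift the parameter and count one point twice, so that $t_0=0$ and $t_m=L$. Let $F\colon\Gamma\to\SO(3)$ be a frame along $f$. For a single curve it exists because oriented plane bundles over $\Gamma$ are trivial, and for a family of curves it is given by the normal field. Set $E(t)\coloneqq F(t)R(-\phi t/L)$, where $\phi\in[0,2\pi]$ is included among the parameters $s$.

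Let $E_x$ be given by \eqref{eq:Ex}, and $\Lambda$ be the derivative in Lemma \ref{lem:Ex}. Choose a ball $U$ about $0$ so small that, for all $s$, the map $x\mapsto x-\Lambda^{-1}\Phi(E_x)$ is $\frac14$-Lipschitz on $U$. Apply Proposition \ref{prop:dense} to $E_x$, with $\theta(t)\coloneqq\int_0^t\tilde\tau$. If $\eta$ is small, then $x\mapsto x-\Lambda^{-1}\Phi(\tilde E_x)$ is a $\frac12$-Lipschitz map of $U$ into itself. Its fixed point depends continuously on $s$, and yields a frame $\tilde E$ with $\Phi(\tilde E)=0$.

Now take $\phi\equiv\theta(L)$ modulo $2\pi$, and set $\tilde f(t)\coloneqq f(t_0)+\int_{t_0}^t\tilde Ee_1$. Then $\tilde f=f$ and $\tilde T=T$ at each $t_j$. On the circle $\tilde ER(\theta)$ agrees with $F$ at $0$ and $L$, so it is closed. By Lemma \ref{lem:frenet}, $\tilde f$ has the required torsion and regularity. Finally, $|\tilde f-f|_1\leq(1+L)|\tilde E-E|_0\leq\epsilon$ if $U$ and $\eta$ were chosen small enough. So it remains to supply:

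\begin{proof}[Proof of Proposition \ref{prop:dense}]
After mollifying in $t$ and projecting back to $\SO(3)$, we may assume that all $t$-derivatives of $E$ are families. Let $\sigma e_1+\psi$ be its angular velocity. First we eliminate $\sigma$. For large $\lambda$ set
$$
u\coloneqq\sqrt{2/\lambda}\,(\cos\lambda t+i\sigma\sin\lambda t).
$$
Then $\frac12u\times u'=\sigma e_1+O(1/\lambda)$. Let $E^\lambda$ be the parallel frame with angular velocity $\psi+u'$ and initial value $E(0)\exp[u(0)]$. By \eqref{eq:gauge}, $E^\lambda\exp[-u]$ has angular velocity $\sigma e_1+\psi+O(\lambda^{-1/2})$, and the $x$-derivatives of the error obey the same bound. Hence $E^\lambda\to E$ uniformly, together with $x$-derivatives. So we may assume that $E$ is parallel, with angular velocity $\psi$. We may also assume that $\Theta<2\pi$.

Divide $I$ into intervals $J$ with $\delta\leq|J|\leq2\delta$. Each $\theta(J)$ contains an interval of length $\Theta$. So there are three points in $J$ where $e^{i\theta}$ takes values $z_0$ and $z_\pm=z_0e^{\pm i\Theta/2}$. These satisfy
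$$
z_++z_-+\gamma z_0=0,\qquad\text{where}\quad\gamma\coloneqq-2\cos(\Theta/2)>0.
$$
Write $\int_J\psi=a_+z_++a_-z_-$ with $a_\pm\in\R$. Then $|a_\pm|<A|J|$, where $A\coloneqq1+\sup|\psi|/|\sin\Theta|$ and the supremum is taken over the whole family. Put the positive masses $\gamma A|J|$ and $a_\pm+A|J|$ at the three points respectively. The integral of $e^{i\theta}$ against these masses is $\int_J\psi$. Do this for every $J$, and smooth the resulting measure to obtain $\kappa$.

Below, $C$ denotes constants independent of $\delta$ and $\theta$. Each $J$ carries mass at most $C\delta$. For any $t$, all but a bounded number of the intervals $J$ have distance at least $\delta$ from $0$, $t$ and $L$. Thus $\|\kappa e^{i\theta}-\psi\|\leq C\delta$, once the kernel is narrow enough for the given $\theta$. Also $\int_I\kappa\leq C$. So, by Lemma \ref{lem:compare}, the frame $\tilde E$ with angular velocity $\kappa e^{i\theta}$ and $\tilde E(0)=E(0)$ satisfies $|\tilde E-E|_0\leq C\delta$.

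Since $a_\pm$ are linear in $\psi$, we have $\int_I|\partial_x\kappa|+\int_I|\partial^2_x\kappa|\leq C$. The identity $(\partial_x\tilde E\,\tilde E^{-1})'=\tilde E[\partial_x\kappa\,e^{i\theta}]\tilde E^{-1}$ and its $x$-derivative then give $|\partial_x^2\tilde E|_0\leq C$. By interpolation on $U$, $|\partial_x(\tilde E-E)|_0\leq C\sqrt\delta$, which completes the proof.
\end{proof}

\begin{note}\label{note:pi}
Theorem \ref{thm:main} fails for $\Theta=\pi$. Let $f$ be a $\C^3$ curve with $\kappa>0$ and $\int_\Gamma\tau>\pi$, and set $\theta_n\coloneqq\pi\sin^2(n\pi t/L)$. Then $\theta_n'$ is $(\pi,L/n)$-twisting. Suppose that, along a subsequence, curves $f_n$ with $\kappa_n>0$ and torsion $\theta'_n$ converge to $f$ in $\C^1$. The normal fields $V_n\coloneqq\sin\theta_nN_n+\cos\theta_nB_n$ satisfy $V_n'=-a_nT_n$, where $a_n\coloneqq\kappa_n\sin\theta_n\geq0$. So
$$
\langle V_n,T\rangle'=\kappa\langle V_n,N\rangle-a_n\langle T_n,T\rangle.
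$$
As $\langle V_n,T\rangle\to0$ uniformly, $\int_Ia_n$ is bounded. Hence $\int_I|\langle V_n,W\rangle'|\to0$ for each parallel normal field $W$ of $f$ on $I$, and a subsequence of $V_n$ converges uniformly to a parallel unit normal field $V$. Integrating the last display over subintervals gives $\langle V,N\rangle\geq0$. But $N$ turns by more than $\pi$ relative to $V$, a contradiction.
\end{note}

\section{Controlling the Twist}\label{sec:rate}

Now we turn to Theorem \ref{thm:rate}. Fix a closed $\C^3$ curve $f$. All congruences are modulo $2\pi$.

\begin{proposition}\label{prop:rate}
Fix $M>0$, set $\epsilon\coloneqq\sqrt{2M/(cL)}$, and let $c\to\infty$.
\begin{enumerate}
\item[(i)] If $d(c)<\epsilon$, then $\Omega-cL$ is congruent to a number within $o(1)$ of $[-\mu M,M]$.
\item[(ii)] If $\Omega-cL$ is congruent to a number in a fixed compact subset of $(-\mu M,M)$, then $d(c)\leq\epsilon+O(1/c)$.
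\end{enumerate}
\end{proposition}

To deduce the theorem, note that $\min\{\Delta,(2\pi-\Delta)/\mu\}$ is the least $M\geq0$ for which $[-\mu M,M]$ meets the class of $\Omega-cL$, and depends continuously on that class. It suffices to consider sequences $c\to\infty$ along which the class converges. Then the minimum tends to some $M_0$. By (ii), $\limsup cL\,d(c)^2/2\leq M$ for all $M>M_0$. By (i), $\liminf cL\,d(c)^2/2\geq M$ whenever $0<M<M_0$. So $cL\,d(c)^2/2\to M_0$, as claimed.

The constant $\mu$ enters through the following estimate. See \cite[App.~A]{kerman} for a different area bound on locally convex curves.

\begin{lemma}\label{lem:area}
Let $\gamma\colon[a,b]\to\CC$ be a $\C^1$ map with $|\gamma|\leq1$ and $\gamma'(\theta)=\rho(\theta)e^{i\theta}$, where $\rho>0$. Then
$$
-\mu(b-a)-9\;\leq\;\int_a^b\Im(\ol\gamma\gamma')\;\leq\;(b-a)+1.
$$
\end{lemma}

\begin{proof}
The support function $h\coloneqq\Im(\ol\gamma e^{i\theta})$ satisfies $h+h''=\rho$ and $h^2+h'^2\leq1$, and the integrand equals $h\rho=(hh')'+h^2-h'^2$. So $|\int_Jh\rho|\leq|J|+1$ on every interval $J$, which gives the upper bound. Since $\rho>0$, variation of constants yields
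\begin{equation}\label{eq:sturm}
h(\theta+s)>h(\theta)\cos s+h'(\theta)\sin s,\qquad0<s\leq\pi.
\end{equation}
Hence the components of $\{h<0\}$ have length at most $\pi$, and are at least $\pi$ apart. The first and last of them contribute at least $-2(\pi+1)>-9$ to the integral. Translate any other component to $(0,\ell)$, so that $h(0)=h(\ell)=0$. There $h(\theta)\geq-\sin\theta$ by \eqref{eq:sturm}. Thus
$$
\int_0^\ell h\rho\;\geq\;-\int_0^\ell(h+h'')\sin\theta\,d\theta=-h'(\ell)\sin\ell\;\geq\;\sin(\ell+\pi)\;\geq\;-\mu(\ell+\pi).
$$
The numbers $\ell+\pi$ add up to at most $b-a$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}(i)]
Let $\tilde f$ be a closed curve with torsion $c$, Frenet frame $\tilde F$, and $|\tilde T-T|_0\leq\epsilon$. Then $\tilde E\coloneqq\tilde FR(-ct)$ has angular velocity $\tilde\kappa e^{ict}$. There is a unique small $\C^1$ map $w\colon\Gamma\to\CC$ with $\tilde F\exp[-w]e_1=T$, and $|w|$ is the angle between $T$ and $\tilde T$. Set
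$$
u\coloneqq e^{ict}w,\qquad v\coloneqq\tilde\kappa e^{ict}-u',\qquad D\coloneqq\tilde E\exp[-u],
$$
and let $\sigma e_1+\psi$ be the angular velocity of $D$. Since $DR(ct)=\tilde F\exp[-w]$ is a closed frame along $f$, we have $\int_I\sigma\equiv\Omega-cL$ and $|\psi|=\kappa$. Separating the components of \eqref{eq:gauge}, and using $|u'|\leq\tilde\kappa+|v|$, we find
\begin{equation}\label{eq:vs}
v=\psi+O\big(\epsilon^2(1+\tilde\kappa)\big),\qquad
\sigma=\tfrac12\Im(\ol u\,\tilde\kappa e^{ict})+O(\epsilon+\epsilon^3\tilde\kappa).
\end{equation}
Next integrate $\tilde\kappa=e^{-ict}(u'+v)$, treating the first term by parts, and absorb $\epsilon^2\int_I\tilde\kappa$ on the left. This gives
\begin{equation}\label{eq:total}
\int_I\tilde\kappa=O(1+|c|\epsilon).
\end{equation}
So far we have used only that $\epsilon$ is small. For our value of $\epsilon$ we obtain $\int_I\tilde\kappa=O(c^{1/2})$ and $\int_I|v|=O(1)$.

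Divide $I$ into $O(c^{3/4})$ intervals $J$ with $\int_J|v|\leq c^{-3/4}$. On each $J$ let $\gamma$ be the sum of $u$ and the primitive of $v$ which vanishes at the initial point of $J$. Then $\gamma'=\tilde\kappa e^{ict}$ and $|\gamma-u|\leq c^{-3/4}$, so $|\gamma|\leq(1+o(1))\epsilon$. By \eqref{eq:vs},
$$
\int_I\sigma=\frac12\sum_J\int_J\Im(\ol\gamma\gamma')+O(c^{-1/4}).
$$
Apply Lemma \ref{lem:area} to each $\gamma$, after rescaling and setting $\theta=ct$. The additive constants contribute $O(c^{3/4}\epsilon^2)=o(1)$ in total. Since $cL\epsilon^2/2=M$, we conclude that $-\mu M-o(1)\leq\int_I\sigma\leq M+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}(ii)]
Let $\sigma_0L\equiv\Omega-cL$ lie in the given compact set. Multiply a fixed parallel frame along $f$ by $R(\sigma_0t)$ to obtain a $\C^2$ frame $E$ with twist $\sigma_0$. Then $ER(ct)$ is closed. Form $E_x$ as in \eqref{eq:Ex}, with $t_0=0$ and $t_1=L$. Replace $E_x$ by $E_xR(\phi_x)$, where $\phi_x(0)=\phi_x(L)=0$, so that its twist becomes a constant $\sigma_x$. This does not change $\Phi(E_x)$ or $E_0$. Let $\sigma_xe_1+\psi_x$ be the angular velocity of $E_x$. We confine $x$ to a small ball, independent of $c$, on which $\sigma_xL$ stays in a compact subset of $(-\mu M,M)$ and $\psi_x$ is bounded in $\C^1$. The estimates below are uniform in $x$ and $\sigma_0$.

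First we choose a support function. Let $P\in(\pi,2\pi)$ satisfy $\sin P/P=-\mu$. For a periodic function $h$ set
$$
\rho\coloneqq h+h'',\qquad w\coloneqq h'-ih,\qquad q(h)\coloneqq\ave(h^2-h'^2)=\ave(h\rho),
$$
where $\ave$ is the mean over a period. If $h$ is the $P$-periodic extension of $\cos\theta$ from $[-P/2,P/2]$, then $\rho$ is a positive measure, $|w|=1$, and $q(h)=-\mu$. Convolution with a narrow positive kernel gives a $\C^\infty$ function $h_0$ with $\rho>0$, $|w|\leq1$, and $q(h_0)$ as close to $-\mu$ as we wish. The functions $h_\lambda\coloneqq(1-\lambda)h_0+\lambda$, $0\leq\lambda\leq1$, also have $\rho>0$ and $|w|\leq1$. Furthermore,
$$
q(h_\lambda)=(1-\lambda)^2q(h_0)+2\lambda(1-\lambda)\ave(h_0)+\lambda^2
$$
increases strictly with $\lambda$, because $q(h_0)<0<\ave(h_0)<1$. So we may select $h=h_\lambda$, continuously in $x$, with $Mq(h)=\sigma_xL$. Rescale the argument of $h$ by a factor $1+O(1/c)$ so that its period divides $cL$. Then $\rho$ stays bounded away from $0$, while $|w|\leq1+O(1/c)$ and $Mq(h)=\sigma_xL+O(1/c)$. The period stays away from $2\pi\Z$. Thus, by summing a geometric series, $e^{\pm i\theta}g(\theta)$ has a bounded primitive for any bounded $g$ with that period. Integration by parts then shows that
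\begin{equation}\label{eq:osc}
\big\|a(t)e^{\pm ict}g(ct)\big\|=O(1/c)
\end{equation}
whenever $a$ is bounded in $\C^1$.

Now set
$$
k\coloneqq2\Re(\psi_xe^{-ict}),\qquad\tilde\kappa\coloneqq c\epsilon\rho(ct)+k,\qquad u\coloneqq\epsilon e^{ict}w(ct),\qquad v\coloneqq ke^{ict}.
$$
Then $\tilde\kappa>0$ for large $c$, and $\tilde\kappa e^{ict}=v+u'$. Let $\tilde E$ be the frame with this angular velocity and $\tilde E(0)=E_x(0)\exp[u(0)]$, and put $D\coloneqq\tilde E\exp[-u]$. The terms of \eqref{eq:gauge} are
\begin{align*}
v&=\psi_x+\ol{\psi_x}\,e^{2ict},&\tfrac12\,u\times u'&=\tfrac ML(h\rho)(ct)\,e_1,\\
u\times v&=\epsilon k\,h(ct)\,e_1,&u\times(u\times u')&=-ic\epsilon^3e^{ict}(wh\rho)(ct),
\end{align*}
and the remainder is $O(\epsilon^2+c\epsilon^4)=O(1/c)$. So $\omega_D$ is bounded. By \eqref{eq:osc} and the choice of $q(h)$, $\|\omega_D-\sigma_xe_1-\psi_x\|=O(1/c)$. Hence $|D-E_x|_0=O(1/c)$ by Lemma \ref{lem:compare}. By the same lemma this remains true after we smooth $\tilde\kappa$, keeping $u$ fixed, with a kernel so narrow that $\tilde\kappa$ changes by at most $1/c$ in $L^1$. Then $\tilde T\coloneqq\tilde Ee_1=E_x(e_1-iu)+O(1/c)$. Using \eqref{eq:osc} again, we obtain
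\begin{equation}\label{eq:close}
|\tilde T-E_xe_1|_0\leq\epsilon+O(1/c),\qquad\|\tilde T-E_xe_1\|=O(1/c).
\end{equation}

Consequently the continuous map
$$
x\longmapsto\Big(\log D(0)E(0)^{-1},\ \log D(L)E(L)^{-1},\ \int_I\tilde T\Big)
$$
differs from $\Phi(E_x)$ by $O(1/c)$. By Lemmas \ref{lem:zero} and \ref{lem:Ex}, it has a zero with $|x|=O(1/c)$. For this $x$ the frame $\tilde ER(ct)=DR(ct)\exp[\epsilon w(ct)]$ is closed, since $w(cL)=w(0)$. So, by Lemma \ref{lem:frenet}, $\tilde f(t)\coloneqq f(0)+\int_0^t\tilde T$ is a closed analytic curve with torsion $c$. As $|E_x-E|_0=O(1/c)$, \eqref{eq:close} yields $|\tilde f-f|_1\leq\epsilon+O(1/c)$.
\end{proof}

\begin{note}
If the constant is not prescribed, then $f$ can be approximated in $\C^{1,\beta}$ for every $\beta<1$. In the last proof take $cL\equiv\Omega$ and $\sigma_0=0$. Let $\tilde E$ start at $E_x(0)$ with angular velocity $\sigma_xe_1+\tilde\kappa e^{ict}$, where $\tilde\kappa$ is a smoothing of $A+k$ for a constant $A>2\sup|\psi_x|$. Lemma \ref{lem:compare} gives $|\tilde E-E_x|_0=O(1/c)$. So Lemma \ref{lem:zero} yields closed curves with torsion $c+\sigma_x$, bounded curvature, and $|\tilde f-f|_1=O(1/c)$, and the claim follows by interpolation. There is no such approximation in $\C^2$ when $\kappa>0$ and $\tau$ is nonconstant. Indeed, both the Frenet frames and the parallel frames would converge, and so would the angle $\int_0^t\tilde\tau$ between them.
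\end{note}

\begin{note}\label{note:relative}
Suppose that $\kappa>0$, and $f$ is a $\C^1$-limit of closed curves with constant torsions $c_n\to c\in\R$. By \eqref{eq:total} their total curvatures are bounded, so $\int_I|\sigma|\to0$ and $\int_I|v-\psi|\to0$ by \eqref{eq:vs}. Along a subsequence, $D$ then tends to a parallel frame along $f$, whose angular velocity is $\kappa e^{i\theta}$ with $\theta'=\tau$. Thus the real functions $\tilde\kappa=e^{-ic_nt}(u'+v)$ tend to $\kappa e^{i(\theta-ct)}$ as distributions, which forces $\tau=c$.

Now let $f_s$ be a $\C^3$-homotopy of closed curves with $\kappa_s,\tau_s>0$, where $\tau_0$ and $\tau_1$ are constant but $\tau_{1/2}$ is not. Suppose that it could be $\C^1$-approximated arbitrarily well by $\C^3$-homotopies which start at $f_0$ and have constant torsions $c_s$. By the previous paragraph, in a close approximation $|c_s|$ never equals $1+\max_s|\tau_s|_0$, so it stays below this value. But then $\tau_{1/2}$ would be constant. Hence the analogue of \cite[Thm.~1.1]{GRdef} for torsion is false.
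\end{note}

\section{Reduction to Polygons}\label{sec:polygons}

For Theorem \ref{thm:knot} we let the curvature be a measure. Regard a point together with a frame as an element of the group $G$ of orientation preserving rigid motions. Across an interval $J$ where $\kappa=0$, the Frenet equations multiply this element on the right by the screw motion $S(J)$, which translates by $|J|e_1$ and rotates by $\int_J\tau$ about $e_1$. An atom of mass $\beta$ in $\kappa$ multiplies it by the rotation $Y(\beta)\coloneqq\exp[\beta e_3]$.

A \emph{chain} consists of nonoverlapping closed intervals $J_1,\dots,J_n\subset\{\tau>0\}$, listed in cyclic order with $\sum\int_{J_j}\tau<\pi$, and angles $\beta_j\in\R/2\pi\Z$. The intervals may leave gaps in $\Gamma$. The partial products of
$$
g\coloneqq S(J_1)Y(\beta_1)\cdots S(J_n)Y(\beta_n)
$$
trace a polygon, and the chain is \emph{closed} if $g=1$. Changing $\beta_j$ rotates the subsequent edges about the binormal line, or \emph{axis}, at the $j$th vertex. A set of vertices \emph{spans} if the infinitesimal rotations about their axes span the Lie algebra of $G$, i.e., $g$ is a submersion as a function of their angles. Suppose that this holds in a closed chain, and the remaining factors of $g$ are perturbed slightly. Then Lemma \ref{lem:zero}, applied to six of these angles, restores $g=1$ by a small change in them. We call this \emph{reclosing}.

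\begin{lemma}\label{lem:generic}
Fix the intervals of a chain. For an open dense set of angles $\beta_1,\dots,\beta_{n-1}$, the $j$th and $k$th edges lie on skew lines whenever $k\geq j+2$, and any $11$ consecutive vertices among the first $n-1$ span.
\end{lemma}

\begin{proof}
Each of these conditions fails on the zero set of an analytic function of the angles, so it is enough to satisfy each of them once. For the first, take $\beta_j=\beta_{k-1}=\pi/2$ and let the angles in between vanish. The two edges are then orthogonal to the segment which joins them. They are not parallel, since the frame turns about this segment by an angle in $(0,\pi)$.

For the second, let $f_j$ and $B_j$ be the $j$th vertex and its binormal. A linear functional on the Lie algebra takes the value $\langle m+p\times f_j,B_j\rangle$ on the $j$th axis, for some $m,p\in\R^3$. Suppose that it vanishes on this axis, and on the next two for all $\beta_j$, $\beta_{j+1}$. If $(T,N,B_j)$ is the frame leaving $f_j$, then
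$$
f_{j+1}=f_j+\ell T,\qquad B_{j+1}=\cos\theta\,B_j-\sin\theta\,N,
$$
where $\ell>0$ and $0<\theta<\pi$. The mean over $\beta_j$ of the value on the $(j+1)$th axis is $-\ell\sin\theta\langle p,B_j\rangle$. So $p\perp B_j$. Likewise $p\perp B_{j+1}$ for all $\beta_j$. These binormals span $\R^3$, so $p=0$, and then $m=0$ for the same reason. Thus, as long as the axes up to the $j$th do not span, we can choose $\beta_j$, $\beta_{j+1}$ so that the next two axes raise the rank. Starting from one axis, five such steps suffice.
\end{proof}

After a reflection, which replaces $\tau$ by $-\tau$ and knots by their mirror images, we may assume that $\max\tau>0$. The polygonal version of Theorem \ref{thm:knot} is:

\begin{proposition}\label{prop:chain}
Every tame knot type contains an embedded closed chain whose vertices span.
\end{proposition}

To pass from here to the theorem, we have to spend the length in each gap near the corresponding vertex, without creating a knot. An arc will be called \emph{radial} about a point $o$ if it is embedded, and its distance from $o$ first strictly decreases and then strictly increases. Such an arc is unknotted in any ball about $o$ which it crosses.

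\begin{lemma}\label{lem:coil}
Let $[t_0,t_1]\subset\Gamma$ be an interval with $\tau(t_0)>0$, and $\beta$ be any angle. There is a sequence of curvature measures, each made of a positive continuous function on $[t_0,t_1]$ and $11$ atoms before $t_0$ whose masses and distances from $t_0$ tend to zero, with the following properties. The corresponding arcs of torsion $\tau$ shrink to a point $o$, and are radial about $o$ when prolonged by their tangent rays. The rigid motions across them tend to $Y(\beta)$.
\end{lemma}

\begin{proof}
Fix $\lambda>2|\tau|_0$. For small $\eta>0$ set $r\coloneqq\eta e^{\lambda t}$ and $a\coloneqq rr'$ on $[t_0,t_1]$, and solve
$$
h'=\tau b,\qquad h(t_0)=0,\qquad\text{where}\quad b\coloneqq\sqrt{r^2-a^2-h^2}.
$$
We have $a\leq r/2$, and $|h'|\leq|\tau|_0\,r$ gives $|h|\leq r/2$. So the solution exists on $[t_0,t_1]$, with $r/2\leq b\leq r$. Set $\kappa\coloneqq(1-a')/b>0$, and let $(T,N,B)$ solve the Frenet equations for $\kappa$ and $\tau$. Differentiating $b^2$ gives $b'=\kappa a-\tau h$. Hence
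$$
f\coloneqq aT-bN+hB
$$
satisfies $f'=T$. Its distance from the origin $o$ is $r$, which is increasing, and tends to $0$ with $\eta$.

Both $1/\kappa$ and its derivative are $O(\eta)$. So $\int_{t_0}^tN=\int_{t_0}^tT'/\kappa\to0$ uniformly as $\eta\to0$. Approximating $\tau$ by step functions, we see that $B(t)-B(t_0)=-\int_{t_0}^t\tau N\to0$ uniformly as well. Thus the projection of $T$ to $B(t_0)^\perp$ turns at a rate at least $\kappa/2$. Its total turning is continuous in $\eta$ and tends to infinity, so it is congruent to $\beta$ along a sequence $\eta\to0$. Along this sequence the motion across $[t_0,t_1]$ tends to $Y(\beta)$.

Fix such an $\eta$, prolong $f$ by its tangent rays, and set $t_*\coloneqq t_0-a(t_0)/2$. Then $\langle f,T\rangle\geq a(t_0)/2$ on $[t_*,\infty)$. Keeping $f$ fixed on $[t_0,\infty)$, bend it at $11$ points of $(t_*,t_0)$ by small positive angles. Then $f$ remains embedded on $(-\infty,t_0]$, and $|f|$ still increases on $[t_*,\infty)$. On the ray $(-\infty,t_*]$ it first decreases and then increases. By Lemma \ref{lem:generic}, varying the angles moves this ray by a set of rigid motions which has interior points. The motions for which the ray meets $f([t_0,\infty))$ form a null set. So the angles can be chosen, as small as we like, to make $f$ radial.
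\end{proof}

We can now derive Theorem \ref{thm:knot} from Proposition \ref{prop:chain}. Take a chain of the desired knot type, and shorten its intervals slightly so that there is a gap at every vertex. Cut one interval into $12$, and give the $11$ new vertices small positive angles for which they span. Reclosing at the old vertices yields an embedded chain of the same type.

Next replace the factor $Y(\beta_j)$ at each old vertex by an arc from Lemma \ref{lem:coil} over the corresponding gap, and reclose at the $11$ new vertices, whose angles stay small and positive. Consider balls of a small fixed radius about the points $o$. Far enough along the sequences, our curve is outside these balls a polygon close to the chain, and inside each of them it is a radial arc. So it is embedded and has the same knot type. It is now a closed solution of the Frenet equations on all of $\Gamma$, and its curvature consists of a bounded function $\geq0$ and finitely many small positive atoms.

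Finally we smooth this measure, after moving the base point of $\Gamma$ off the atoms. As the kernel narrows, the bounded part converges in $L^1$. Across a short interval $J$ about an atom, the frame moves by $Y(\int_J\kappa)$ up to an error $O(|J|)$. So, by Lemma \ref{lem:compare}, the motion across $\Gamma$ converges, uniformly in the masses at the $11$ new vertices, and Lemma \ref{lem:zero} lets us reclose once more. The resulting closed curves have torsion $\tau$ and positive analytic curvature, so Lemma \ref{lem:frenet} gives their regularity. They converge uniformly to the previous knot. Their tangents converge locally uniformly away from the atoms, and stay in a small spherical cap near each atom. Hence the linear homotopy to that knot is eventually an isotopy, which proves the theorem.

\section{Tying the Knot}\label{sec:knot}

It remains to prove Proposition \ref{prop:chain}. We first construct an unknot, by perturbing a polygon which retraces itself. This requires intervals
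$$
J_1,\dots,J_{24},\,J_{24}',\dots,J_1'
$$
as in the definition of a chain, with $S_j\coloneqq S(J_j)=S(J'_j)$. If $\tau$ is constant, any short disjoint intervals of equal length will do. Otherwise place a minimum point of $\tau$ at $0$, and fix levels $\max\{0,\min\tau\}<c_1<\dots<c_{24}<\max\tau$. For small $\ell$, the mean of $\tau$ on $[t,t+\ell]$ takes the values $c_1,\dots,c_{24}$ in turn as $t$ goes from $0$ to a maximum point of $\tau$, and then $c_{24},\dots,c_1$ as $t$ goes on to $L-\ell$. By uniform continuity, the corresponding intervals are disjoint and lie in $\{\tau>0\}$ when $\ell$ is small, and their total torsion is less than $\pi$.

Choose small angles $\beta_1,\dots,\beta_{23}$ as in Lemma \ref{lem:generic}. Since $Y(\pi)S_jY(\pi)=S_j^{-1}$,
$$
S_1Y(\beta_1)\cdots Y(\beta_{23})S_{24}\,Y(\pi)\,S_{24}Y(-\beta_{23})\cdots Y(-\beta_1)S_1\,Y(\pi)=1.
$$
This closed chain runs out along an almost straight arc and returns along the same arc. The vertices $1,\dots,11$ span, and so do the vertices $13,\dots,23$. Thus the closed chains with the same intervals and nearby angles form a manifold $\mathcal P$.

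The only nonadjacent edges which can meet in these chains correspond to $J_j$ and $J_k'$ with $|j-k|\leq1$. If $j\leq12$, both belong to the subchain $J'_{13},\dots,J_1',J_1,\dots,J_{12}$. The map which sends a point of $\mathcal P$ to the angles inside this subchain is a submersion, because the vertices $13,\dots,23$ span. So, by Lemma \ref{lem:generic}, the two edges are skew on an open dense subset of $\mathcal P$, and the angle between $J_1'$ and $J_1$ generically differs from $\pi$. If $j\geq13$, the same argument applies to the subchain $J_{13},\dots,J_{24},J'_{24},\dots,J'_{12}$ and the vertices $1,\dots,11$. Hence $\mathcal P$ contains an embedded chain whose vertices span. The height function in the direction of its first edge has only one local maximum, so it is unknotted \cite{milnor}.

Now we tie a small knot in one edge. At small scales, the height of a curve above its osculating plane is proportional to the area swept out by its projection. This is the relation behind Weiner's examples \cite{weiner}, see also \cite{bray-jauregui}. It leads us to curves which are Legendrian for
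\begin{equation}\label{eq:legendre}
dz=x\,dy-y\,dx.
\end{equation}
Every tame knot type is represented by a long Legendrian knot which follows the negative $x$-axis to the origin, and eventually returns to the positive $x$-axis. Indeed, this is the usual construction of fronts \cite{etnyre}, since $\zeta\coloneqq(xy-z)/2$ turns \eqref{eq:legendre} into $d\zeta=y\,dx$. Inscribe a fine polygon in the $xy$-projection of this knot, and lift it by \eqref{eq:legendre}. Segments lift to segments, so we obtain a polygonal long knot $\mathcal K$ of the same type. Its first vertex is the origin, and its last edge is a ray which projects into the $x$-axis. Let $\ell_1,\dots,\ell_k$ be the lengths of the bounded edges of its projection.

Choose $t_0$ in the interior of $J_1$, and coordinates in which the position and frame of our unknot at $t_0$ are $0$ and the identity. For small $r>0$, subdivide $J_1$ at $t_0$, $t_0+r\ell_1$, $\dots$, $t_0+r\sum\ell_i$, and assign to the new vertices the turning angles of the projection of $\mathcal K$. These add up to a multiple of $2\pi$. So the motion across $J_1$ tends to $S_1$ as $r\to0$, and we may reclose at the old vertices, which still span.

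Let $f=(x,y,z)$ be the new polygon, with the edge before $t_0$ kept in place, and set $\tau_0\coloneqq\tau(t_0)>0$. For $t-t_0=O(r)$, its frame differs by $O(r)$ from that of the planar polygon with the same lengths and angles. The binormal is continuous, and $B'=-\tau B\times f'$ on the edges. Hence $B=e_3-\tau_0\,e_3\times f+o(r)$. Since $\langle f',B\rangle=0$, it follows that
$$
z'=\tau_0(xy'-yx')+o(r).
$$
Thus, after the linear change $(x,y,z)\mapsto\big(x/r,\,y/r,\,z/(\tau_0r^2)\big)$, the new vertices and the directions of the two outer edges converge to those of $\mathcal K$. So, for small $r$, the reclosed chain meets a small fixed ball about $0$ in an arc knotted like $\mathcal K$, and is close to the unknot outside that ball. It is therefore embedded and has the type of $\mathcal K$, which completes the proof.

\end{document}
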